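\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}
\newcommand{\Ti}{T_{\rm int}}
\newcommand{\ci}{c_{\rm int}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Carroll-Weyl Gauge Symmetry of Quantum Null Strings:\\
Anomaly Cancellation in $D=27$ and $D=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The null string action of Sheikh-Jabbari and Yavartanoo has a Carroll-Weyl gauge symmetry in addition to worldsheet diffeomorphisms. In the flipped vacuum its BRST charge is known to have three anomalies, which vanish in $D=27$, $6$ and $4$ respectively, and the theory has therefore been regarded as anomalous in every dimension. In this paper we allow local counterterms and determine when the anomalies can be cancelled. Including an optional spectator of central charge $\ci$, we show that a nilpotent BRST charge requires $2D+\ci=54$, and that its counterterms cannot be regular at any point of the target-space light cone. On patches covering the exterior of the cone, where generic null strings live, we construct the counterterms explicitly whenever $2D+\ci=54$. The minimal theory thus has critical dimension $D=27$. Its BRST cohomology is that of the ungauged string on a flat 26 dimensional half-space, and it preserves the Lorentz transformations that fix a null direction. We then show that, for $D\geq4$, full Lorentz symmetry can be preserved if and only if $D=7$ and $\ci=40$. The BRST charge is then unique up to automorphisms and is defined on the whole exterior of the cone.
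\end{abstract}

\tableofcontents

\section{Introduction}

A gauge symmetry of a classical action need not be a symmetry of the quantum theory, and the requirement that it be one is often a sharp constraint. The best known example is the Weyl symmetry of the Polyakov string, which fixes $D=26$ \cite{Polchinski}. In applying this test one should remember that a classical action determines the quantum generators only up to local counterterms. An anomaly found with one choice of generators is an obstruction only if no counterterm removes it. When counterterms do remove it, they may break a global symmetry, and asking for both symmetries can give a new constraint. In this paper we work out these questions for the null string.

Null strings have Carrollian worldsheets and are traditionally described by the Isberg-Lindstr\"om-Sundborg-Theodoridis (ILST) action \cite{ILST}. Sheikh-Jabbari and Yavartanoo observed that a Carrollian worldsheet admits a second, volume-preserving, Weyl scaling, and constructed the action in which this \emph{Carroll-Weyl scaling} is gauged \cite{SJY1}; see also \cite{SJY0,SJY2} and, for a related earlier action, \cite{conformal}. The gauged theory has a third constraint, $P\cdot X=0$. Classically it reduces to a tensionless string with one target dimension less \cite{SJYholo,LSdS,eAdS}.

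The construction of \cite{SJY1} is classical. Light-cone quantization of the reduced theory gives no evidence of a critical dimension \cite{RSJY}. Covariant quantization has been studied in the flipped (highest-weight) vacuum, in which the ILST string becomes the ambitwistor string and is consistent in $D=26$ \cite{MS,CT}. In this vacuum Duary and Maji \cite{DM1,DM2}, and independently Chen and Hu \cite{CH}, found that the BRST charge of the gauged string has three anomalies. They vanish at $D=27$, $D=6$ and $D=4$, so the charge is nilpotent in no dimension. The anomaly structure changes if the scaling is replaced by a radial translation in AdS \cite{DM3}, but that is a different model. The flat-space computations use the normal ordered classical constraints, without counterterms.

In this paper we show that the Carroll-Weyl symmetry of \cite{SJY1} can be kept at the quantum level, and we find the conditions for this. The two anomalies that involve the Carroll-Weyl ghost cannot be removed near the light cone $X^2=0$, but they can be removed on patches outside it. The minimal theory is then anomaly free exactly in $D=27$, at the price of part of the Lorentz symmetry. Keeping all of it selects $D=7$, with a neutral spectator of central charge $40$.

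Two earlier works are close to the last result. Eberhardt, Komatsu and Mizera \cite{EKM} studied the bosonic ambitwistor string on (A)dS as a coset. They noted that its Hamiltonian constraint is a Sugawara operator, whose closure requires a new ghost term, and found their model anomalous. Adamo, Monteiro and Paulos \cite{AMP} found that a chiral model with gauged $SL(2)$ on the projective light cone is anomaly free for a six dimensional spacetime, which matches our $D-1=6$. We use the Sugawara observation below. To our knowledge, the cancellation for the action of \cite{SJY1} and the classification of its counterterms are new.

\section{Gauged null string in the flipped vacuum}
\label{sec:setup}

\paragraph{Action and constraints.} The action of \cite{SJY1} is
\begin{equation}
I=\frac{\kappa}{2}\int d^2\sigma\ {\cal V}^a{\cal V}^b\,D_aX\cdot D_bX,\qquad D_aX^\mu=\p_aX^\mu+{\cal W}_aX^\mu ,
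\end{equation}
with a $D$ dimensional Minkowski target of mostly plus signature. We take $D\geq4$. The constraints are $P^2=P\cdot X'=P\cdot X=0$ \cite{SJY2}. A nonzero null vector is orthogonal only to spacelike vectors and to its own multiples. Hence, wherever $P\neq0$, the string lies in $X^2\geq0$, and it lies in $X^2>0$ unless $X$ is parallel to $P$.

\paragraph{Fields and contractions.} In the flipped vacuum the equal-time fields are Laurent series in $z=e^{i\sigma}$ with the contractions of a chiral free field theory \cite{DM2}. We normalize them as
\begin{equation}
P_\mu(z)X^\nu(w)\sim\frac{\delta^\nu_\mu}{z-w},\qquad
b(z)c(w)\sim\tb(z)\tc(w)\sim r(z)s(w)\sim\frac1{z-w}.
\end{equation}
The fermionic ghosts $c,\tc,s$ belong to $P\cdot X'$, $P^2$ and $P\cdot X$ respectively. We also allow a \emph{spectator}: a Virasoro field $\Ti$ of central charge $\ci$ which commutes with the other fields. In the \emph{minimal theory} it is omitted and $\ci=0$. The gradings we need are listed in Table~\ref{tab:fields}. The derivative $\p=\p_z$ has weight one and degree zero.

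\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|}
\hline
 & $X$ & $P$ & $c$ & $b$ & $\tc$ & $\tb$ & $s$ & $r$ & $\Ti$\\
\hline
Weight & 0 & 1 & $-1$ & 2 & $-1$ & 2 & 0 & 1 & 2\\
Ghost number & 0 & 0 & 1 & $-1$ & 1 & $-1$ & 1 & $-1$ & 0\\
Degree & 0 & 1 & 0 & 1 & $-1$ & 2 & 0 & 1 & 1\\
\hline
\end{tabular}
\caption{Gradings of the worldsheet fields.}
\label{tab:fields}
\end{table}

\paragraph{Local operators.} For an open set $U$ of the target, let ${\cal A}(U)$ be the algebra of normal ordered polynomials in these fields and their derivatives, with coefficients that are smooth functions of $X\in U$. This is the usual operator algebra of a $\beta\gamma$ system on $U$ \cite{MSV,Nekrasov}, and Wick's theorem gives each OPE as a finite sum. All products below are normal ordered. A \emph{charge} is the integral $\oint=\oint dz/2\pi i$ of a weight-one operator, and $[\ ,\ ]$ is the graded commutator.

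The top-degree part of an operator, read as a classical expression, is its \emph{symbol}. Each contraction lowers the degree by one. Therefore the commutator of charges of degrees $m$ and $n$ has degree at most $m+n-1$, and its part of that degree is the Poisson bracket of the symbols. Since the only fields of negative weight are the fermions $c$ and $\tc$, an operator of given weight contains a bounded number of factors $\p^nc$, $\p^n\tc$. In particular, the degree is bounded below at fixed weight.

\paragraph{The uncorrected BRST charge.} Define
\begin{equation}
T_X=P\cdot\p X,\quad S=X\cdot P,\quad N=\tc\,\tb,\quad T_{\tb\tc}=-2\tb\,\p\tc-\p\tb\,\tc,\quad T_{rs}=-r\,\p s .
\end{equation}
Up to conventions, the charge of \cite{DM2,CH} is
\begin{equation}\label{Q0}
\begin{split}
Q_0&=Q_{\rm diff}+\oint\big[\tc\,P^2+s\,(S+2N)\big],\\
Q_{\rm diff}&=\oint\big[c\,(T_X+\Ti+T_{\tb\tc}+T_{rs})+b\,c\,\p c\big].
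\end{split}
\end{equation}
It has degree one, and its symbol is the classical BRST charge $Q_{\rm cl}$. Its square is given by the central terms of the total currents \cite{DM2,CH}:
\begin{equation}\label{anomaly}
\begin{gathered}
{}[Q_0,Q_0]=\oint\Big(\frac{k_1}{12}\,\p^3c\,c+k_2\,\p^2c\,s+k_3\,\p s\,s\Big),\\
k_1=2D+\ci-54,\qquad k_2=D-6,\qquad k_3=4-D .
\end{gathered}
\end{equation}
Here $k_1$ is the total central charge, $k_2$ is the cubic pole of the total stress tensor with $S+2N$, and $k_3$ is the double pole of $S+2N$ with itself.

\paragraph{Counterterms.} By a \emph{quantization on $U$} we mean a charge of ghost number one in ${\cal A}(U)$ such that
\begin{equation}\label{def}
Q=Q_0+R,\qquad \deg R\leq0,\qquad [Q,Q]=0 .
\end{equation}
If $\hbar$ is restored in the contractions and given degree one, a term of degree $1-n$ in $Q$ comes with $\hbar^n$. So \eqref{def} allows local corrections at all loop orders, including all reorderings, while keeping the classical theory and the field content fixed. We call $Q$ \emph{Lorentz invariant} if it commutes with all the standard generators $\oint J_{\mu\nu}$, where $J_{\mu\nu}=X_\mu P_\nu-X_\nu P_\mu$.

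\paragraph{Summary of results.} Let $X^2=-2X^+X^-+X^iX^i$ and $U_+=\{X^2>0,\ X^+>0\}$. The Lorentz images of $U_+$ and $-U_+$ cover $X^2>0$. We prove the following.
\begin{enumerate}
\item[(A)] If a quantization exists on a nonempty $U$, then $2D+\ci=54$ and $U$ does not meet the light cone $X^2=0$.
\item[(B)] If $2D+\ci=54$, there is a quantization on $U_+$ which commutes with the Lorentz generators that preserve $X^+$ up to scale. Its cohomology is that of the ILST string, with the same spectator, on a half-space of $\mathbb R^{1,D-2}$. For the minimal theory the condition is $D=27$.
\item[(C)] A Lorentz invariant quantization on $\{X^2>0\}$, or on $U_+$, exists if and only if $D=7$ and $\ci=40$. It is unique up to Lorentz invariant automorphisms of ${\cal A}(U)$.
\end{enumerate}

\section{Anomalies that no counterterm removes}
\label{sec:obstruction}

Let $\delta$ be the classical BRST differential generated by $Q_{\rm cl}$,
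\begin{equation}\label{classical-BRST}
\begin{gathered}
\delta X=c\,\p X+2\tc P+sX,\qquad \delta P=\p(cP)-sP,\qquad \delta\Ti=c\,\p\Ti+2\p c\,\Ti,\\
\delta c=c\,\p c,\qquad \delta\tc=c\,\p\tc-\p c\,\tc+2s\tc,\qquad \delta s=c\,\p s .
\end{gathered}
\end{equation}
The variation of each antighost is the corresponding constraint plus terms containing an antighost. Let $R_0$ be the degree-zero symbol of $R$. Since $[R,R]$ has negative degree, the degree-zero part of \eqref{def} is the classical equation
\begin{equation}\label{one-loop}
\oint\Big(\frac{k_1}{12}\,\p^3c\,c+k_2\,\p^2c\,s+k_3\,\p s\,s\Big)=-2\,\delta R_0 .
\end{equation}
We test it on two families of configurations that are preserved by $\delta$. On such a family, restriction commutes with $\delta$.

\paragraph{The Virasoro anomaly.} Fix $X_0\in U$. Set $X=X_0$ and set all other fields except $c$ to zero. These conditions are preserved by $\delta$. The only expression of weight one and ghost number one that survives is $\p^2c$, so $R_0$ restricts to zero. As $\oint\p^3c\,c\neq0$, \eqref{one-loop} gives $k_1=0$.

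\paragraph{The light-cone anomaly.} Suppose that $U$ meets the light cone. Being open, it contains a nonzero null vector $X_0$. For an arbitrary function $\mu(z)$, set
\begin{equation}\label{locus}
X=X_0,\qquad P=\mu X_0,\qquad s=-2\mu\tc,\qquad b=\tb=r=\Ti=0 .
\end{equation}
All three constraints vanish, so the antighosts stay zero. Moreover $\delta X=0$, and \eqref{classical-BRST} reduces to
\begin{equation}
\delta\mu=\p(c\mu)+2\mu^2\tc,\qquad \delta\tc=c\,\p\tc-\p c\,\tc .
\end{equation}
These give $\delta(\mu\tc)=c\,\p(\mu\tc)$, in agreement with $\delta s=c\,\p s$. Thus \eqref{locus} is preserved.

The field $\mu$ has weight one and degree one. The only monomials of weight one, degree zero and ghost number one are then $\p^2c$, $\mu\,\p\tc$ and $\p\mu\,\tc$. Hence $R_0$ restricts to a multiple of $\oint\mu\,\p\tc$, and
\begin{equation}
\delta\oint\mu\,\p\tc=\oint\big(2\mu^2\,\tc\,\p\tc-\mu\,\p^2c\,\tc\big)=\frac12\oint\big(\p^2c\,s-\p s\,s\big).
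\end{equation}
The two terms are nonzero and independent, because they contain different powers of $\mu$. Equation \eqref{one-loop} therefore requires $k_2+k_3=0$. However,
\begin{equation}
k_2+k_3=-2
\end{equation}
for every $D$ and $\ci$. This proves (A).

In particular, the negative conclusion of \cite{DM2,CH} persists for all counterterms that are regular on the whole of Minkowski space. The obstruction comes from the degenerate configurations with $X$ parallel to $P$, on which a Carroll-Weyl scaling undoes the motion along the light ray. We now turn to $X^2>0$, where these configurations are absent.

\section{Separating the Carroll-Weyl sector}
\label{sec:split}

Let $\Omega(X)>0$ be homogeneous of degree one on a conical region $U$, and let $\rho=\log\Omega$. We shall use $\Omega=X^+$ and $\Omega=\sqrt{X^2}$. Classically, $S$ is conjugate to $\rho$, and
\begin{equation}
Y^\mu=\frac{X^\mu}{\Omega},\qquad p_\mu=\Omega\,(P_\mu-S\,\p_\mu\rho)
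\end{equation}
Poisson commute with both. In these variables
\begin{equation}\label{decomp}
T_X=p\cdot\p Y+S\,\p\rho,\qquad P^2=\Omega^{-2}p^2+\omega S,\qquad \omega:=2P\cdot\nabla\rho-S\,(\nabla\rho)^2 .
\end{equation}
The classical BRST charge of the reduced string is
\begin{equation}\label{q}
q=\oint\big[c\,(p\cdot\p Y+\Ti+T_{\tb\tc})+b\,c\,\p c+\tc\,p^2\big].
\end{equation}
A change of basis of the constraints acts on the classical BRST charge by a canonical transformation \cite{HT}. We need the one that maps $\oint sS+q$ to $Q_{\rm cl}$ as an exact automorphism of the quantum algebra.

\paragraph{Ghost rescaling.} For a function $h(X)$, let $g_h$ act by
\begin{equation}\label{gh}
\tc\to e^{-h}\tc,\qquad \tb\to e^{h}\tb,\qquad P_\mu\to P_\mu+\p_\mu h\,\big(N-\tfrac12\p h\big),
\end{equation}
with the other fields fixed. This preserves all OPEs. The term with $N$ cancels the contraction of $P_\mu$ with $e^{\mp h}$ in the new ghosts. In the OPE of two new momenta, $N(z)N(w)\sim(z-w)^{-2}$ produces $\p_\mu h(z)\,\p_\nu h(w)/(z-w)^2$, and this is cancelled by the contractions of $P$ with the $\p h$ terms. Using $g_h(N)=N-\p h$, one finds that the inverse is $g_{-h}$.

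\paragraph{The automorphism.} Define
\begin{equation}\label{Gamma}
\Gamma=e^{\ad G_2}\ g_{2\rho}\ e^{\ad G_1},\qquad G_1=\oint c\,r\,\p\rho,\qquad G_2=\oint\omega\,\tc\,r .
\end{equation}
The derivation $\ad G_1$ raises the number of $c$ minus the number of $b$ by one, and $\ad G_2$ does the same for $\tc,\tb$. These numbers are bounded above at fixed weight, so both exponentials terminate. Since $G_1$ and $G_2$ have degree one, $\Gamma$ is an automorphism of ${\cal A}(U)$ that preserves weight, ghost number and the filtration by degree.

\paragraph{Its classical limit.} We apply the three factors to $\oint sS+q$ in turn, using Poisson brackets. First,
\begin{equation}
[G_1,{\textstyle\oint} sS]=\oint c\,(S\,\p\rho+T_{rs}),\qquad
\tfrac12[G_1,[G_1,{\textstyle\oint} sS]]=\oint c\,\p c\,r\,\p\rho=-[G_1,q],
\end{equation}
and all higher brackets vanish. By \eqref{decomp}, the result is $Q_{\rm diff}+\oint(\tc\,p^2+sS)$.

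Second, $g_{2\rho}$ shifts $T_X$ by $2N\p\rho$ and $T_{\tb\tc}$ by $-2N\p\rho$, so it fixes $Q_{\rm diff}$. It sends $S$ to $S+2N$. As $\tc N=0$ classically, we obtain
\begin{equation}
Q_{\rm diff}+\oint\big[\tc\,(P^2-\omega S)+s\,(S+2N)\big].
\end{equation}

Third, $G_2$ is the integral of a classical weight-one primary, so it also fixes $Q_{\rm diff}$. It commutes with $S+2N$, because $\omega$ and $\tc$ have charges $-2$ and $+2$. It shifts $s$ by $\omega\tc$, and its other contributions vanish by $\tc^{\,2}=0$. The shift cancels the term $-\tc\,\omega S$, and we arrive at $Q_{\rm cl}$.

We conclude that \emph{the quantizations on $U$ are exactly the images under $\Gamma$ of the nilpotent charges with symbol $\oint sS+q$.}

\paragraph{The quartet.} Suppose that $\pi$ is an operator with symbol $S$ such that $\pi(z)\rho(w)\sim1/(z-w)$ and $\pi(z)\pi(w)\sim0$. On normal ordered expressions in $\rho,\pi,s,r$, the charge $Q_\pi=\oint s\pi$ acts as the odd derivation $\rho\to s$, $r\to\pi$. Let $\mathsf K$ be the odd derivation $s\to\rho$, $\pi\to r$, extended to commute with $\p$. If $\hat q$ is a nilpotent charge built from fields that commute with these four, then
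\begin{equation}\label{homotopy}
[Q_\pi+\hat q,\ \mathsf K]=\mathsf E,
\end{equation}
where $\mathsf E$ generates a common rescaling of $\rho,\pi,s,r$. On expressions $F$ that vanish when the four fields are set to zero, $\mathsf E$ has the inverse $\int_0^1F(u\rho,u\pi,us,ur)\,du/u$. Every closed expression of this kind is therefore exact. This standard argument \cite{HT} applies equally to operators and to symbols.

\section{Anomaly-free null string in $D=27$}
\label{sec:27}

Take $U=U_+$ and $\Omega=X^+$. Together with $\rho$, the functions
\begin{equation}
y^0=\frac{\sqrt{X^2}}{X^+}>0,\qquad y^i=\frac{X^i}{X^+}
\end{equation}
are global coordinates on $U_+$. We write $y^A=(y^0,y^i)$ and define
\begin{equation}\label{free}
\begin{gathered}
\Pi_i=X^+P_i+X^iP_-,\qquad \Pi_0=-\sqrt{X^2}\,P_--\frac12\,\p\Big(\frac1{y^0}\Big),\\
\pi=S+\p\Big(\log y^0+\frac D2\,\rho\Big).
\end{gathered}
\end{equation}
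Their symbols are the momenta conjugate to $y^i$, $y^0$ and $\rho$. Substituting $Y^+=1$, $Y^i=y^i$, $Y^-=\frac12\big(y^iy^i-(y^0)^2\big)$ and using $p\cdot Y=0$, we have classically
\begin{equation}\label{flat}
p\cdot\p Y=\Pi_A\,\p y^A,\qquad p^2=\Pi_i\Pi_i-\Pi_0^2=:\Pi^2 .
\end{equation}

\paragraph{The new fields are free.} That a change of coordinates needs corrections such as those in \eqref{free} is familiar from \cite{MSV,Nekrasov}. To check them, let $\hat u=u^\mu(X)P_\mu$ for a vector field $u$. Wick's theorem gives
\begin{equation}\label{wick}
\begin{gathered}
\hat u(z)\hat v(w)\sim-\frac{\p_\nu u^\mu(z)\,\p_\mu v^\nu(w)}{(z-w)^2}+\frac{\widehat{[u,v]}(w)}{z-w},\\
\hat u(z)\,\p f(w)\sim\frac{u(f)(z)}{(z-w)^2},\qquad \p f(z)\,\hat u(w)\sim\frac{u(f)(w)}{(z-w)^2}.
\end{gathered}
\end{equation}
The vector fields in \eqref{free} commute, so only the numerators of the double poles need checking. Those involving $\Pi_i$ vanish term by term. With $\p_-\sqrt{X^2}=-1/y^0$, the others are
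\begin{equation}
\begin{aligned}
\Pi_0\Pi_0:&\quad -\frac1{y^0(z)y^0(w)}+\frac1{2y^0(z)^2}+\frac1{2y^0(w)^2}=O\big((z-w)^2\big),\\
\pi\,\Pi_0:&\quad -\frac1{y^0(w)}+\frac1{y^0(w)}=0,\qquad\qquad
\pi\pi:\quad -D+\frac D2+\frac D2=0 .
\end{aligned}
\end{equation}
Thus $(y^A,\Pi_A)$ and $(\rho,\pi)$ are free pairs. Their symbols are canonical coordinates, so by induction on the degree they generate all operators made of $X$ and $P$.

\paragraph{The BRST charge.} Set
\begin{equation}\label{Q27}
Q=\Gamma\,(Q_\pi+\hat q),\qquad \hat q=\oint\big[c\,(\Pi_A\p y^A+\Ti+T_{\tb\tc})+b\,c\,\p c+\tc\,\Pi^2\big],
\end{equation}
with normal ordering in the new free fields. By \eqref{flat} and Section~\ref{sec:split}, $Q=Q_0+R$ with $\deg R\leq0$. The charge $Q_\pi$ is nilpotent and anticommutes with $\hat q$. The latter is the flipped-vacuum charge of the ILST string in $D-1$ flat dimensions, whose only anomaly is its total central charge $2(D-1)+\ci-52$ \cite{MS,CT}. Hence
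\begin{equation}
[Q,Q]=0\quad\Longleftrightarrow\quad 2D+\ci=54 .
\end{equation}
When this holds, \eqref{homotopy} identifies the cohomology of $Q$ with that of $\hat q$ on the half-space $y^0>0$.

\paragraph{Unbroken Lorentz symmetry.} Transverse rotations are manifest. The null rotations that fix $X^+$ are generated by $\oint\Pi_i$. They translate $y^i$ and commute with $\Gamma$. The boost $B:X^\pm\to e^{\pm\lambda}X^\pm$ acts as
\begin{equation}
\rho\to\rho+\lambda,\qquad y^A\to e^{-\lambda}y^A,\qquad \Pi_A\to e^{\lambda}\Pi_A,\qquad\pi\to\pi .
\end{equation}
It fixes $G_1$ and $G_2$, since $\omega=-2P_-/X^+$. Thus $B\,\Gamma=\Gamma\,g_{2\lambda}B$. The constant rescaling $g_{2\lambda}$ compensates the scaling of $\Pi^2$ in $\tc\,\Pi^2$, so $BQ=Q$. This completes the proof of (B).

We end this section with two comments. (1) The value $D=27$ appears in \cite{DM2,CH} as the zero of one anomaly out of three. Results (A) and (B) show that it is the critical dimension of the complete minimal theory on $U_+$, and that no local counterterm can shift it. (2) In $D=27$ the charge \eqref{Q27} preserves 326 of the 351 Lorentz generators. They form a maximal proper subalgebra, so by (C) no further generator can be restored while keeping these.

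\section{Lorentz invariant null string in $D=7$}
\label{sec:7}

We now take $\Omega=\sqrt{X^2}$. Then $\Gamma$ is Lorentz invariant and $Y$ lies on the unit de Sitter space $Y^2=1$ of dimension $D-1$. By \eqref{wick},
\begin{equation}
\pi=S+\frac D2\,\p\rho
\end{equation}
has a regular OPE with itself. The mechanism that cancels $k_3$ is visible here: $g_{2\rho}(\pi)=S+2N+\frac{D-4}{2}\p\rho$ is the total Carroll-Weyl current plus a Wess-Zumino term.

\paragraph{Invariant operators.} Let ${\cal B}$ consist of the Lorentz invariant operators made of $X,P$ that commute with $\rho$ and $\pi$. Both $Y^\mu$ and $J_{\mu\nu}$ commute with $\rho$ and $\pi$. Classically,
\begin{equation}
X=e^\rho\,Y,\qquad P=e^{-\rho}(p+SY),\qquad p_\nu=Y^\mu J_{\mu\nu}.
\end{equation}
The Lorentz group acts transitively on each level set of $\rho$. An invariant symbol is therefore a finite sum of contractions of $Y,p$ and their derivatives, with coefficients depending on $\rho,S$ and their derivatives. Each contraction has a normal ordered lift in ${\cal B}$. Subtracting lifts and inducting on the degree, we find that the invariant part of ${\cal A}(U)$ is
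\begin{equation}\label{factor}
{\cal R}\otimes{\cal K}.
\end{equation}
Here ${\cal R}$ is generated by ${\cal B},\Ti,b,c,\tb,\tc$, and ${\cal K}$ is made of $\rho,\pi,s,r$. The product is a tensor product because the two sets of symbols are independent. The same description holds for $U=U_+$.

Since $Y\cdot p=Y\cdot\p Y=0$, and an $\epsilon$-tensor contraction has weight at least $D-1\geq3$, ${\cal B}$ contains only constants at weight zero and nothing at weight one. At weight two it is spanned by
\begin{equation}\label{basis}
\cT=T_X-\pi\,\p\rho+\frac D2\,\p^2\rho,\qquad C=\frac12J_{\mu\nu}J^{\mu\nu},\qquad H=\p Y\cdot\p Y,
\end{equation}
with symbols $p\cdot\p Y$, $p^2$ and $(\p Y)^2$. In $\cT$ we have subtracted from $T_X$ the stress tensor of the pair $(\rho,\pi)$, which has central charge 2. The term $\p^2\rho$ cancels the cubic pole $D/(z-w)^3$ in $T_X(z)\pi(w)$. So $\cT$ is the stress tensor of ${\cal B}$, with central charge $2(D-1)$.

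\paragraph{The weight-two algebra.} For weight-two invariants $A,A'$, write
\begin{equation}
A(z)A'(w)\sim\frac{(A,A')}{(z-w)^4}+\frac{2\,(A\circ A')(w)}{(z-w)^2}+\text{simple pole}.
\end{equation}
There is no cubic pole, as there are no invariants of weight one. It is standard in this situation that $\circ$ is commutative and that $(A\circ A',A'')$ is totally symmetric, being the three-point coefficient \cite{FLM}. The unit of $\circ$ is $\cT$.

By \eqref{wick}, the $J_{\mu\nu}$ form an $so(1,D-1)$ current algebra of level $-2$. The dual Coxeter number is $D-2$. With $\nu:=D-4$, the Sugawara construction gives
\begin{equation}
C(z)J_{\mu\nu}(w)\sim-2\nu\Big(\frac{J_{\mu\nu}(w)}{(z-w)^2}+\frac{\p J_{\mu\nu}(w)}{z-w}\Big),
\end{equation}
which also holds at $D=4$. Each of the $D(D-1)/2$ currents contributes $2$ to $(\cT,C)$. The operator $H$ is primary and contains no momentum. Thus
\begin{equation}\label{table1}
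\begin{gathered}
C\circ C=-2\nu\,C,\qquad H\circ H=0,\\
(\cT,\cT)=D-1,\qquad(\cT,C)=D(D-1),\qquad(\cT,H)=0 .
\end{gathered}
\end{equation}
The remaining product has degree at most one. A single contraction fixes its symbol, so $C\circ H=2\cT+\beta H$ for some $\beta$. Symmetry of the three-point coefficient gives $(C,H)=(C\circ H,\cT)=2(D-1)$. Then $(C\circ H,C)=(H,C\circ C)$ reads $2D(D-1)+2\beta(D-1)=-4\nu(D-1)$. Hence
\begin{equation}\label{table2}
C\circ H=2\,\cT+(8-3D)\,H .
\end{equation}

\paragraph{The BRST charge.} Let $D=7$ and $\ci=40$. The Sugawara tensor is $-C/6$, with central charge $-D(D-1)/\nu=-14$. By the coset construction \cite{GKO},
\begin{equation}
T_+=\cT+\frac16\,C,\qquad T_-=\Ti-\frac16\,C
\end{equation}
are commuting Virasoro fields. Their central charges are $12+14=26$ and $40-14=26$. Introduce the canonical ghost pairs
\begin{equation}
c^+=c+6\tc,\quad b_+=\tfrac16\tb,\qquad c^-=c,\quad b_-=b-\tfrac16\tb .
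\end{equation}
The sum of two critical Virasoro BRST charges is nilpotent, and in the original ghosts it reads
\begin{equation}\label{Q7}
\begin{split}
\hat q&=\sum_\pm\oint\big(c^\pm T_\pm+b_\pm c^\pm\p c^\pm\big)\\
&=\oint\big[c\,(\cT+\Ti+T_{\tb\tc})+b\,c\,\p c+\tc\,C+6\,\tc\,\cT+6\,\tb\,\tc\,\p\tc\big].
\end{split}
\end{equation}
The last two terms have degree zero, so the symbol of $\hat q$ is \eqref{q}. Therefore $Q=\Gamma(Q_\pi+\hat q)$ is a Lorentz invariant quantization on the whole region $X^2>0$. This proves the existence part of (C). Note that the reduced BMS$_3$ constraint algebra has been deformed by quantum corrections into two Virasoro algebras.

\paragraph{Physical states.} The cohomology is not empty. Take a unitary spectator, for instance 40 free chiral bosons, and a weight-two primary ${\cal O}$ in it. A function $\Phi(Y)$ is primary for the currents, and the double pole of $C$ with $\Phi$ is $\Box\Phi$, where $\Box$ is the wave operator of dS$_6$. If
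\begin{equation}\label{mass}
\Box\Phi=6\,\Phi,
\end{equation}
then $\Phi\,{\cal O}$ is a primary of weight $1$ for $T_+$ and of weight $2-1=1$ for $T_-$. So $\Gamma(c^+c^-\Phi\,{\cal O})$ is $Q$-closed. It is not exact for $\Phi\neq0$. Indeed, the Virasoro module of ${\cal O}$ is a direct summand of the spectator with weights at least $2$, and ghost monomials of ghost number one have weight at least $-1$. Hence this sector has no operator of weight zero and ghost number one. Equation \eqref{mass} is the conformally coupled wave equation on dS$_6$.

\section{Uniqueness of the Lorentz invariant quantization}
\label{sec:unique}

Let $Q$ be any Lorentz invariant quantization. We first remove its dependence on the Carroll-Weyl sector and then solve the remaining finite problem.

\paragraph{Removing the quartet.} Write ${\cal K}=\mathbb C\oplus{\cal K}_+$, where ${\cal K}_+$ consists of the expressions that vanish when $\rho,\pi,s,r$ are set to zero. Both summands are preserved by $\p$ and $Q_\pi$. By Section~\ref{sec:split} and \eqref{factor},
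\begin{equation}\label{normal}
\Gamma^{-1}Q=Q_\pi+\hat q+R',
\end{equation}
where $\hat q$ is a charge in ${\cal R}$ with symbol $q$, and $R'$ is a charge in ${\cal R}\otimes{\cal K}_+$ of some degree $m\leq0$.

Project the nilpotency condition onto ${\cal R}\otimes{\cal K}_+$. The term $[\hat q,\hat q]$ drops out, and $[R',R']$ has degree at most $2m-1<m$. So the symbol $R'_m$ is closed under the classical differential $\delta'$ generated by $\oint sS+q$. By the classical form of \eqref{homotopy}, $R'_m=\delta'F$ with $F=\mathsf K\,\mathsf E^{-1}R'_m$.

Lift $F$ to an invariant charge of degree $m$ and ghost number zero. Then $\ad F$ lowers the degree, so $e^{\ad F}$ terminates and defines an automorphism. It changes \eqref{normal} by $-\delta'F$ plus terms of lower degree. After absorbing the new terms that lie in ${\cal R}$ into $\hat q$, we have \eqref{normal} again with $\deg R'<m$. The degree is bounded below, so finitely many steps give $R'=0$. Then $[\hat q,\hat q]=0$.

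\paragraph{The reduced charge.} Write $c^i=(c,\tc)$ and $b_i=(b,\tb)$. Ghost monomials of ghost number one have weight at least $-1$, and those with two antighosts have weight at least $2$. As ${\cal B}$ has no operator of weight one, we have, up to total derivatives,
\begin{equation}
\hat q=\oint\big(c^it_i+f^k_{ij}\,b_k\,c^i\,\p c^j\big)
\end{equation}
with constant $f^k_{ij}$. The prescribed symbol implies
\begin{equation}
t_1=\cT+\Ti+\alpha H,\qquad t_2=C+a\,\cT+a'\,\Ti+\gamma H .
\end{equation}
The automorphism $c\to c-\lambda\tc$, $\tb\to\tb+\lambda b$ does not change symbols and replaces $t_2$ by $t_2-\lambda t_1$. We use it to set $a'=0$ if the spectator is present, and to set $a=0$ in the minimal theory.

\paragraph{Closure.} Let $\mathsf T_i=[\hat q,b_i]=t_i+t_i^{\rm gh}$. The operator $t_i^{\rm gh}$ is bilinear in the ghosts and has one derivative. Hence, for some constants $m^k_{ij}$ and $l^k_{ij}$,
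\begin{equation}\label{Tb}
\mathsf T_i(z)\,b_j(w)\sim\frac{2m^k_{ij}\,b_k(w)}{(z-w)^2}+\frac{l^k_{ij}\,\p b_k(w)}{z-w}.
\end{equation}
Act with $\hat q$, which annihilates $\mathsf T_i$. This shows that $\mathsf T_i(z)\mathsf T_j(w)$ is given by \eqref{Tb} with $b_k$ replaced by $\mathsf T_k$, with no central term. Separating the matter operators and the central terms, we get
\begin{equation}\label{conditions}
t_i\circ t_j=m^k_{ij}\,t_k,\qquad (t_i,t_j)+(t_i^{\rm gh},t_j^{\rm gh})=0 .
\end{equation}

The product $t_1\circ t_1=\cT+\Ti+2\alpha H$ lies in the span of $t_1,t_2$ only if $\alpha=0$. So $t_1$ is the matter stress tensor. Next, \eqref{table1} and \eqref{table2} give
\begin{equation}
t_2\circ t_2=2(a-\nu)\,t_2+\big[a(2\nu-a)+4\gamma\big]\,\cT-4(D-2)\,\gamma\,H .
\end{equation}
The last term forces $\gamma=0$. If the spectator is present, $\cT$ is not in the span of $t_1,t_2$, and so $a(2\nu-a)=0$. In both theories we are left with
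\begin{equation}\label{two-cases}
t_2=C+a\,\cT,\qquad a=0\ \text{ or }\ a=2\nu,\qquad t_2\circ t_2=2(a-\nu)\,t_2 .
\end{equation}

\paragraph{Central terms.} Since $t_1$ is the stress tensor, $l^k_{1j}=m^k_{1j}=\delta^k_j$. The symmetry of the OPE under exchange of the two operators gives $l^k_{ij}+l^k_{ji}=2m^k_{ij}$. With only two values of the indices, these relations imply $l=m$. Then \eqref{Tb} fixes
\begin{equation}\label{ghost-part}
t_i^{\rm gh}=-m^k_{ij}\,\big(2b_k\,\p c^j+\p b_k\,c^j\big),\qquad (t_i^{\rm gh},t_j^{\rm gh})=-13\,\tr(m_im_j),
\end{equation}
where $m_i$ is the matrix of multiplication by $t_i$. The second equation is the usual double contraction of a weight $(2,-1)$ ghost system. We have $m_1=1$ and $\tr m_2=2(a-\nu)$. The $(1,1)$ component of \eqref{conditions} reproduces $2D+\ci=54$, and the $(1,2)$ component is
\begin{equation}
(D-1)(D+a)=26\,(a-\nu).
\end{equation}
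For $a=0$ the left side is positive and the right side is not, so there is no solution. For $a=2\nu$ the equation becomes
\begin{equation}
(D-1)(3D-8)-26(D-4)=(D-7)(3D-16)=0 .
\end{equation}
Therefore $D=7$, $\ci=40$ and $a=6$. The operators $[\hat q,b_i]$ are now fixed by \eqref{two-cases} and \eqref{ghost-part}. They determine $\hat q$, because every term of $\hat q$ contains a ghost $c^i$. Hence $\hat q$ is \eqref{Q7}, which completes the proof of (C).

\section{Discussion and outlook}

Our aim was to decide whether the Carroll-Weyl gauge symmetry of \cite{SJY1} survives quantization in the flipped vacuum. With local counterterms it does, and Table~\ref{tab:results} gives the conditions. The three anomalies of \cite{DM2,CH} play different roles. The Virasoro anomaly fixes $2D+\ci$. The sum of the other two excludes the light cone. Outside the cone they can be removed locally, and what remains is a condition for Lorentz symmetry.

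\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Region} & \textbf{Symmetry required} & \textbf{A quantization exists}\\
\hline
Meeting $X^2=0$ & none & never\\
$U_+$ & none, or stabilizer of a null direction & iff $2D+\ci=54$\\
$X^2>0$, or $U_+$ & full Lorentz algebra & iff $D=7$, $\ci=40$\\
\hline
\end{tabular}
\caption{Existence of a nilpotent BRST charge with local counterterms.}
\label{tab:results}
\end{table}

In \cite{SJY1} the ILST action arises by fixing the Carroll-Weyl gauge. Result (B) gives a quantum relation between the two theories: once the Carroll-Weyl constraint and its ghosts are included, the cohomology is that of the ILST string in one dimension less. This accounts for $27=26+1$. The $D=7$ theory is, after the quartet is removed, a bosonic ambitwistor string on dS$_6$ with a nilpotent BRST charge and all isometries intact. The dimension six and the conformal mass in \eqref{mass} suggest that it is a partially gauge-fixed form of the model of \cite{AMP}. We have not proved this equivalence.

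Our results concern BRST nilpotency in the flipped vacuum, with counterterms polynomial in the momenta and with the standard Lorentz generators. They do not address unitarity, modular invariance or other vacua. We also have not glued the $D=27$ charges on different patches into one charge on $X^2>0$; by (C), such a charge could not be Lorentz invariant. Natural next steps are the full spectrum and the amplitudes of the $D=7$ theory, and the same classification for spinning null strings.

\end{document}
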